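# Two small elections show that normalized range voting broadly resists control

Claude

*Autonomous unpublished manuscript*

**Abstract.** Menton proved that normalized range voting resists 20 of the 22 standard types of electoral control. We give a short proof from Vertex Cover. One election with four kinds of ballots handles candidate control, and a second election with four kinds of ballots handles voter control. No earlier result about elections is used. The ballots use only the scores 0, 1 and 2, so the theorem holds for every range $k\ge2$, which is best possible.

## 1. The theorem and its history

### Definitions

In *$k$-normalized range voting* ($k$-NRV), a ballot gives each candidate a score in $\{0,\dots,k\}$. Call the set of candidates taking part in a round its *field*. If a ballot's lowest and highest scores on the field are $a<b$, each score $s$ is replaced by $k(s-a)/(b-a)$. A ballot that is constant on the field is ignored. The candidates with the highest total are the winners. We say that a round *elects* $c$ if $c$ is its unique winner.

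A chair may apply one of eleven kinds of action to an election with candidate set $C$ and ballot list $V$ [1, 6, 8].

* **Adding or deleting candidates** (three kinds). Add candidates from a given pool, with or without a limit on their number, or delete candidates up to a given limit. The distinguished candidate may not be deleted.
* **Partitioning candidates** (four kinds). Split $C$ into $C_1,C_2$. The survivors of $(C_1,V)$ meet either all of $C_2$ or, in the run-off version, the survivors of $(C_2,V)$.
* **Adding or deleting voters** (two kinds). Add ballots from a given pool, or delete ballots, up to a given limit.
* **Partitioning voters** (two kinds). Split $V$ into $V_1,V_2$. The survivors of $(C,V_1)$ meet the survivors of $(C,V_2)$.

Each partition action has two tie rules. Under *ties promote*, all winners of a first round survive. Under *ties eliminate*, only a unique winner survives. The final round uses all of $V$.

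*Constructive* control asks whether the chair can get a distinguished candidate elected. *Destructive* control asks whether the chair can prevent this. That gives 22 types. A rule is *susceptible* to a type if the action sometimes achieves a goal that would fail without it. A susceptible rule is *resistant* if the decision problem is NP-hard, and *vulnerable* if it is in P.

> **Theorem.** For every fixed $k\ge2$, $k$-NRV is vulnerable to destructive control by adding voters and by deleting voters. It is resistant to the other twenty types, and these twenty problems are NP-complete.

The bound on $k$ is sharp: 1-NRV has the same winners as approval voting, which is not even susceptible to several of these types [6].

### Previous work

The classification is due to Menton [8]. He proves five of the resistances for range 4 and its multiples: the four constructive candidate-partition types, and destructive voter partition with ties eliminated. He proves the other fifteen already for range 2 or less. Enlarging $k$ does not change the winners of an election [2], so his full classification extends to all $k\ge4$.

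Later work on NRV treats other control actions [3] and equalities between control types [2]. I know of no other proof of the classification.

### What is new

The main contribution is the proof. The comparison below refers to the arXiv version of [8].

| | Menton [8] | This paper |
|---|---|---|
| Constructions | 6 | 2 (one candidate is copied for one type) |
| Ballot groups in total | 30 | 8 |
| Source problems | Hitting Set, Restricted Hitting Set, Exact Cover by 3-Sets | Vertex Cover |
| Hardness results imported from approval voting | 4 | none |
| Range used | 4 | 2 |

For the five types named above, the cases $k=2,3$ also appear to be new.

Several ideas come from earlier work.

* Letting the presence of minor candidates decide a race between two leaders is the method of [4, 6], which Menton adapted to normalization.
* Erdélyi, Piras and Rothe [5] use a single election for thirteen types of candidate control in fallback voting.
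* Menton's ties-eliminate reduction has a challenger who needs a cover to reach the final round and then wins it through normalization. Section 4 follows that plan.

The savings come from the design of the two elections. In the first, both leaders score at least as much as every minor candidate on every ballot, so only one score difference is ever computed. In the second, the favourite always reaches the final round and loses on exactly one field. This settles both goals and both tie rules at once.

## 2. Preliminaries

**It suffices to prove hardness for $k=2$.** Ballots with scores in $\{0,1,2\}$ are legal for every $k\ge2$, and passing from 2 to $k$ multiplies all totals by $k/2$. For $k=2$, normalization works as follows.

* A ballot that shows both 0 and 2 on the field counts as written.
* A ballot that shows exactly two values gives 2 points for the higher value and 0 for the lower.

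Normalization always preserves a ballot's ties and strict preferences within the field.

**The source problem.** We are given a graph $G=(U,E)$ with $n$ vertices and $m$ edges, and an integer $t$ with $3\le t\le n$. A *small cover* is a vertex cover with fewer than $2t$ vertices.

Deciding whether a small cover exists is NP-hard. Indeed, it is NP-hard to decide whether a graph has a vertex cover of size at most $h$, where $h$ is at most the number of vertices [7]. Add $j\in\{5,6\}$ isolated edges so that $h+j$ is odd, and define $t$ by $h+j=2t-1$.

Both elections below can be built from $(G,t)$ in polynomial time. The distinguished candidate is always **$p$ for constructive control and $r$ for destructive control**. In each case we show that control succeeds if and only if $G$ has a small cover.

## 3. Candidate control

The candidates are $p$, $r$ and the vertices of $G$.

| Row | Number of ballots | $p$ | $r$ | vertex $x$ |
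|---|---|---|---|---|
| 1 | 4 for each edge $e$ | 1 | 2 | 0 if $x\in e$, otherwise 1 |
| 2 | 4 for each vertex $u$ | 2 | 1 | 0 if $x=u$, otherwise 1 |
| 3 | $2m+4t-1$ | 2 | 0 | 0 |
| 4 | $4n$ | 0 | 2 | 0 |

**Lemma 1.**

(a) A field containing exactly one of $p,r$ elects that candidate.

(b) If $H$ is a small cover, the field $\{p,r\}\cup H$ elects $p$.

(c) If there is no small cover, every field containing $r$ elects $r$.

*Proof.* Each of $p,r$ scores at least as much as every vertex on every ballot, and strictly more on some ballot. So each of them beats every vertex in any field they share. This proves (a).

It remains to compare $p$ with $r$ in a field $\{p,r\}\cup H$, where $H\subseteq U$. Let $\mu$ be the number of edges that $H$ misses. A ballot for the edge $e$ favours $r$ by 1 if $H$ meets $e$, and by 2 otherwise. A ballot for the vertex $u$ favours $p$ by 1 if $u\in H$, and by 2 otherwise. So $p$'s total minus $r$'s total is

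$$-4(m+\mu)+4(2n-|H|)+2(2m+4t-1)-8n\;=\;4\,(2t-|H|-\mu)-2 .$$

If $H$ is a small cover, this is positive, which proves (b). For any $H$, adding one endpoint of each missed edge gives a cover of size at most $|H|+\mu$. So if there is no small cover, then $|H|+\mu\ge2t$ and the difference is negative. Together with (a), this proves (c). ∎

### The fourteen reductions

For adding candidates, start from $\{p,r\}$ with pool $U$. For all other actions, start from the whole candidate set. Where a limit is required, take it to be $n$.

Suppose $H$ is a small cover. Adding $H$, or deleting $U\setminus H$, elects $p$ by (b). For the partition actions, take $C_1=\{p,r\}\cup H$ and $C_2=U\setminus H$. By (b), $p$ alone survives from $C_1$ under either tie rule. With or without a run-off, the final field contains $p$ but not $r$, so it elects $p$ by (a). Both goals are achieved in every case.

Suppose there is no small cover. By (c), $r$ is elected in every round in which it takes part. So both goals fail unless $r$ is deleted.

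Deleting $r$ is allowed in just one type, constructive control by deleting candidates. For that type, add $n$ copies of $r$, each scored like $r$ on every ballot. Duplicating a candidate changes no ballot's minimum or maximum, and hence changes no total. If $H$ is a small cover, deleting $U\setminus H$ therefore still elects $p$. If there is no small cover, then after at most $n$ deletions one of the $n+1$ identical rivals remains, and it beats $p$ by (c).

Thus all fourteen types of candidate control are NP-hard.

## 4. Voter control

The candidate set is $C=\{p,q,r\}\cup E$. The edge candidates will enforce covering, and $q$ will enforce the size bound.

| Row | Number of ballots | $p$ | $q$ | $r$ | edge $e$ |
|---|---|---|---|---|---|
| 1 | 1 for each vertex $u$ | 1 | 2 | 0 | 0 if $u\in e$, otherwise 1 |
| 2 | $t$ | 2 | 0 | 1 | 2 |
| 3 | $3$ | 1 | 2 | 0 | 2 |
| 4 | $n+t+2$ | 0 | 0 | 2 | 0 |

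Let $V$ be this list of ballots. On the full field $C$, every ballot shows both 0 and 2, and so counts as written.

**Lemma 2.**

(a) If $H$ is a small cover, let $V_H$ consist of row 2 and the row-1 ballots of the vertices in $H$. Then $(C,V_H)$ elects $p$. Conversely, if $p$ strictly beats $q$ and every edge in $(C,W)$ for some $W\subseteq V$, then there is a small cover.

(b) For every partition $V_1,V_2$ of $V$, at least one of $(C,V_1)$ and $(C,V_2)$ elects $r$.

(c) With all of $V$ voting, the field $\{p,r\}$ elects $p$, and every other field containing $r$ elects $r$.

*Proof.* (a) In $(C,V_H)$, candidate $p$ has $2t+|H|$ points. This exceeds the $2|H|$ points of $q$, the $t$ points of $r$, and the $2t+|H|-|e\cap H|$ points of each edge $e$.

Conversely, let $H$ be the set of vertices whose row-1 ballots lie in $W$. Then $p$'s lead over an edge $e$ is at most $|e\cap H|$, and its lead over $q$ is at most $2t-|H|$. If all these leads are positive, $H$ is a small cover.

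(b) On each ballot, subtract the highest score of the other candidates from $r$'s score. The four rows give $-2,-1,-2,2$, so the sum over $V$ is

$$-2n-t-6+2(n+t+2)=t-2>0 .$$

The sum is therefore positive over $V_1$ or over $V_2$, and that part elects $r$.

(c) Put $N=n+t+3$. Rows 1–3 contain $N$ ballots, all preferring $p$ to $r$. Row 4 contains $N-1$ ballots. So in the field $\{p,r\}$, candidate $p$ wins by $2N$ points to $2N-2$.

Now take any other field containing $r$, and a rival $c$ in it. Row 4 gives $r$ a lead of $2N-2$ over $c$. Each of the other $N$ ballots reduces that lead by at most 2.

* If $c$ is an edge or $q$, at least two of these ballots do not reduce the lead at all. For an edge, these are the ballots of its endpoints; for $q$, they are the ballots of row 2. The total reduction is at most $2N-4$.
* If $c=p$, the field also contains $q$ or an edge. So the three ballots of row 3 count as written, and each reduces the lead by only 1. The total reduction is at most $2N-3$.

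In both cases $r$ beats $c$. ∎

### The six reductions

**Partition of voters (both goals, both tie rules).** Use the election $(C,V)$.

If $H$ is a small cover, split $V$ into $V_H$ and the rest. The first part elects $p$ by (a), so the second elects $r$ by (b). The final round elects $p$ by (c), and both goals are achieved.

Conversely, suppose some partition achieves either goal, so that $r$ is not elected. By (b), $r$ reaches the final round. By (c), the final field must then be $\{p,r\}$. So $p$ survived a first round that neither $q$ nor any edge survived. Under either tie rule, $p$ strictly beat all of them in that round. By (a), there is a small cover.

**Constructive adding and deleting of voters.** For adding, start from row 2, with row 1 as the pool and limit $n$. For deleting, start from $V$, with limit $|V|$. In both cases the chair can produce every $V_H$, and can produce only sublists of $V$. By (a), $p$ can be elected if and only if there is a small cover.

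Thus these six types of voter control are NP-hard.

## 5. Completing the proof

**Membership in NP.** The chair's action is a certificate that can be checked in polynomial time.

**The two easy types.** Adding or deleting voters leaves the field unchanged, so each ballot's normalized scores are fixed. Let $w$ be the distinguished candidate and $\ell$ the limit. For a rival $c$, give each ballot the value "normalized score of $c$ minus normalized score of $w$". The total value is maximized by adding up to $\ell$ pool ballots of largest positive value, or by deleting up to $\ell$ ballots of most negative value. Destructive control is possible exactly when this maximum is nonnegative for some $c$. So both problems are in P.

**Susceptibility.** For the two easy types, take two candidates and one ballot preferring $w$. Deleting that ballot, or adding the opposite one, turns $w$'s victory into a tie.

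For the twenty hard types, apply the reductions to a star with six edges and $t=3$. Its centre is a small cover, so control succeeds. Without control, the goal fails:

* In Section 3, the initial field has $H=\varnothing$ or $H=U$. In either case $|H|+\mu\ge6=2t$, so $r$ beats $p$ and every vertex.
* In Section 4, $(C,V)$ elects $r$ by Lemma 2(c), and on row 2 alone $p$ ties with the edges.

This completes the proof of the theorem. ∎
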